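\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\inj}{Inj}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\l{\lambda}
\def\f{\varphi}
\def\B{\mathcal{B}}
\def\Si{\Sigma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The optimal curvature estimate for embedded disks with bounded total curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1.5cm}

\begin{abstract}
Let an embedded geodesic disk of radius $s$ in $\R^3$ satisfy $\int|A|^2\le\Lambda$ and have sufficiently small mean curvature. We prove that $s^2|A|^2\le C\exp\sqrt{\pi\Lambda/2}$ at its center, with $C$ an absolute constant, and we construct minimal disks that attain this bound up to the value of $C$. This determines, up to a bounded factor, the best constant in the curvature estimates of Colding-Minicozzi and Bourni-Tinaglia.
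\end{abstract}

\section{Introduction.}

The helicoid shows that the second fundamental form $A$ of an embedded minimal disk in $\R^3$ obeys no a priori interior bound. Schoen and Simon~\cite{ss} obtained one by assuming a bound on the area. Colding and Minicozzi~\cite{cmbook,cm2} did the same for geodesic disks with bounded {\it total curvature} $\int|A|^2$. Bourni and Tinaglia~\cite{bt1} extended the latter estimate to surfaces whose mean curvature $H$ is small in $W^{1,p}$, $p>2$, or in $W^{2,2}$. In~\cite{bt2} they showed that the disk is graphical near its center when $H$ is only small in $L^p$. For nonzero constant mean curvature, Meeks and Tinaglia~\cite{mt} proved that no bound on area or total curvature is needed.

These results leave open how the estimate depends on the bound $\Lambda$ for the total curvature. The proof in~\cite{bt1} gives a constant of size $\exp(C\Lambda^3)$, whereas the helicoid only forces polynomial growth. Our main theorem settles this question. To our knowledge it is new even for minimal surfaces.

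\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. For every $\Lambda>0$, and each of the norms $\|\cdot\|^*$ below, there is an $\e>0$ such that any surface $\Si$ embedded in $\R^3$ with $0\in\Si$, $\inj_\Si(0)\ge s>0$,
\[
\int_{\B_s}|A|^2\le\Lambda\quad\text{and}\quad\|H\|^*_{\B_s}\le\e
\]
satisfies
\begin{equation}\label{mainest}
|A|^2(0)\le C\,e^{\sqrt{\pi\Lambda/2}}\,s^{-2}.
\end{equation}
Conversely, for every $\Lambda\ge1$ there is a minimal surface that satisfies these hypotheses and has $|A|^2(0)\ge C^{-1}e^{\sqrt{\pi\Lambda/2}}s^{-2}$.
\end{theorem}

Surfaces are smooth and $H$ is the sum of the principal curvatures. We write $\B_s(x)$ and $B_s(x)$ for intrinsic and extrinsic balls, omitting $x$ when it is the origin. We call $\B_s(x)$ a {\it geodesic disk} if the injectivity radius $\inj_\Si(x)$ is at least $s$. The scale invariant norm $\|H\|^*_{\B_s}$ is any one of
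\begin{itemize}
\item[i.] $s\sup|H|+s^{1+\alpha}[H]_{C^{0,\alpha}}$, with $0<\alpha<1$;
\item[ii.] $\big(s^{p-2}\int|H|^p+s^{2p-2}\int|\nabla H|^p\big)^{1/p}$, with $p>2$;
\item[iii.] $\big(\int|H|^2+s^2\int|\nabla H|^2+s^4\int|\nabla^2H|^2\big)^{1/2}$,
\end{itemize}
all computed intrinsically on $\B_s$. Cases (ii) and (iii) are the hypotheses of~\cite[Theorem 1.1]{bt1}. Both $C$ and $\e$ come from compactness arguments and are not explicit.

The exponent arises as follows. Near a point of curvature $e^L$, an embedded minimal disk of unit size resembles a helicoid whose pitch $e^{-\ell}$ varies with the angle of rotation $\theta$. We show that, up to lower order terms, embeddedness prevents $\ell^2$ from decreasing by more than $\pi$ per unit of $\theta$. The disk therefore turns through an angle $L^2/\pi$ both above and below the point, and each unit of angle carries total curvature $4$. The removable singularity theorem of Meeks, P\'erez and Ros~\cite{mpr} gives a related qualitative obstruction to fast unwinding. Disks with varying pitch were constructed by Colding and Minicozzi~\cite{cmex} and by Kleene~\cite{kl}, among others.

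In Section~\ref{peaks} we use the structure theory of embedded minimal disks to invert the Gauss map near a point of large curvature. In Section~\ref{minimal} we bound the rate of unwinding, Lemma~\ref{unwind}, and deduce \eqref{mainest} for minimal surfaces, Theorem~\ref{minthm}. In Section~\ref{general} we allow $H\neq0$. In Section~\ref{optimal} we construct the examples and derive the optimal estimate under an area bound, Corollary~\ref{areacor}. Three auxiliary lemmas are proved in the Appendix.

\section{Minimal disks near a point of large curvature}\label{peaks}

The aim of this section is Lemma~\ref{meridian}, which says that the Gauss map can be inverted along long meridians. From now on $c$ and $C$ are positive absolute constants that may change from line to line, and the constants implicit in $O(\cdot)$ are absolute.

We write $n$ for the unit normal and $\kappa=|A|/\sqrt2$. Let $z=x_1+ix_2$, $\rho=|z|$ and $\xi=\log z=t+i\f$. A multi-valued graph is the graph of a function $u(\xi)$, and its {\it separation} is $w(\xi)=u(\xi+2\pi i)-u(\xi)$. The symbols $\nabla$ and $\nabla_\xi$ denote derivatives in $z$ and in $\xi$. If the graph lies in an embedded surface, the zero set of $w$ is open and closed. If it is minimal, then
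\begin{equation}\label{weq}
\dvg(M\nabla w)=0,\qquad M=\int_0^1D\Phi(\nabla u+\sigma\nabla w)\,d\sigma,\qquad\Phi(q)=\frac{q}{\sqrt{1+|q|^2}}.
\end{equation}

In this section $\Si$ and $\Si_j$ are compact embedded minimal disks. Their intrinsic balls that miss the boundary are geodesic disks, because $K_\Si\le0$. The components of their intersections with extrinsic balls are disks, by the maximum principle. We use four known theorems.
\begin{itemize}
\item[(F1)] \cite[Theorem 0.2]{cm2} For each $\e>0$ there is $N$ such that, if $0\in\Si\subset B_1$, $\partial\Si\subset\partial B_1$ and $|A|(0)\ge1/r>N^2$, then after a rotation $\Si\cap\{|x_3|\le\e\rho\}$ contains a $2$-valued graph over $\{Nr\le\rho\le1/N\}$ with gradient at most $\e$.
\item[(F2)] \cite[Theorem 0.1]{cm4}, \cite{me} Let $\Si_j\subset B_{R_j}$ and $\partial\Si_j\subset\partial B_{R_j}$, with $R_j\to\infty$. Suppose that $\sup|A|\to\infty$ on some fixed ball. Then a subsequence converges to a foliation by parallel planes away from a line perpendicular to them. On compact sets disjoint from the line, $|A|\to0$ and the normal lines converge to its direction.
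\item[(F3)] \cite[Proposition 1.1, Theorem 0.5]{cy} If $\B_R\subset\Si\setminus\partial\Si$, the component of $\Si\cap B_{cR}$ through $0$ lies in $\B_{R/2}$. If also $R>2$ and $|A|(0)>1$, then $c\dist_\Si(x,0)\le|x|+1$ on $\B_{R/2}$.
\item[(F4)] \cite{mr} A non-flat, properly embedded, simply connected minimal surface in $\R^3$ is a helicoid.
\end{itemize}

For $\zeta=\tau+i\theta$ put $\nu(\zeta)=(\sin\theta,-\cos\theta,\sinh\tau)/\cosh\tau$. A {\it Gauss chart} is a continuous map $X$ from a planar domain to $\Si\cap\{\kappa\ne0\}$ with $n\circ X=\nu$. It need not be injective. The Weierstrass representation gives a nowhere vanishing holomorphic function $\l$, the {\it pitch}, with
\begin{equation}\label{wei}
dz=\tfrac12\big(e^\zeta\l\,d\zeta+\overline{e^{-\zeta}\l\,d\zeta}\big),\qquad dx_3=\im(\l\,d\zeta),
\end{equation}
\begin{equation}\label{metric}
|dX|=|\l|\cosh\tau\,|d\zeta|,\qquad\kappa=\frac1{|\l|\cosh^2\tau},\qquad|A|^2\,d\!\area=\frac{2\,d\tau\,d\theta}{\cosh^2\tau}.
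\end{equation}
Conversely, any such $\l$ on a simply connected domain defines a minimal immersion. Real constants give vertical helicoids. Integrating \eqref{wei} in $\tau$,
\begin{equation}\label{zint}
z(\tau+i\theta)=z(i\theta)+\tfrac12e^{i\theta}\int_0^\tau\big(e^\sigma\l(\sigma+i\theta)+e^{-\sigma}\overline{\l(\sigma+i\theta)}\big)\,d\sigma.
\end{equation}

\begin{remark}\label{sym}
Rotations about the $x_3$-axis translate $\theta$, and $x\mapsto-x$ changes the sign of $\l$. The half-turn about the $x_2$-axis replaces $\l(\zeta)$ by $\l(-\zeta)$. The half-turn about the $x_3$-axis, together with a reversal of $n$, replaces it by $\overline{\l(-\bar\zeta)}$.
\end{remark}

Call $y\in\Si$ a {\it peak} of scale $r(y)=1/\kappa(y)<1$ if $\partial\Si\cap B_1(y)=\emptyset$ and $\kappa\le2\kappa(y)$ on $\B_{r(y)}(y)$. Where the last condition fails, we can double $\kappa$ by moving a distance less than $1/\kappa$. Hence, if $\kappa(x)$ is large and $\partial\Si\cap B_2(x)=\emptyset$, there is a peak $y\in\B_{2/\kappa(x)}(x)$ with $\kappa(y)\ge\kappa(x)$. The following consequence of (F2)--(F4) is known, cf.~\cite{me,bb}.

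\begin{lemma}\label{helicoid}
Let $y_j\in\Si_j$ be peaks of scales $r_j\to0$. A subsequence of $(\Si_j-y_j)/r_j$ converges smoothly, on intrinsic balls about $0$, to a helicoid. On its axis $1\le\kappa\le2$, and the axis is at intrinsic distance less than $1$ from $0$.
\end{lemma}

\begin{proof}
The intrinsic unit balls subconverge to a minimal disk with $\kappa(0)=1$, so $|A|$ does not tend to zero away from a line. By (F2) the curvatures are locally uniformly bounded. Lemma~\ref{compact} then gives a complete, simply connected, weakly embedded limit. By (F3) the limit is proper, so $0$ has finitely many preimages. Lemma~\ref{cover} with $s\to\infty$ shows that it is embedded, and by (F4) it is a helicoid. On a helicoid the distance to the axis is $|\l\sinh\tau|<1/\kappa$, which gives the last assertions.
\end{proof}

\begin{lemma}\label{sheets}
In Lemma~\ref{helicoid}, suppose that $y_j=0$ and that the limit has vertical axis. Let $\Si_j^0$ be the component of $\Si_j\cap B_1$ through $0$.
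\begin{itemize}
\item[i.] For $0<\e<1/2$ there is $N=N(\e)$ such that, for large $j$, the slope of $\Si^0_j$ is at most $\e$ in $\{Nr_j\le\rho\le1/N,\ |x_3|\le\rho\}$. Any multi-valued graph in $\Si_j^0$ whose outer edge lies in this set and in $\{|x_3|\le\rho/2\}$ extends along rays to $\rho=1/N$.
\item[ii.] Fix one half of the limit helicoid. For an absolute $N_0$ and large $j$, $\Si_j$ contains the graph of a function $u$ over $\{N_0r_j\le\rho\le1/N_0,\ |\f|\le6\pi\}$ whose rescalings converge to a part of that half. There are linear functions $l_j$ of $(x_1,x_2)$ with $\nabla l_j\to0$ such that, for $|\f|\le4\pi$, we have $w\ne0$, $|\nabla_\xi w|\le|w|/4$ and
\begin{equation}\label{decay}
\rho^{-1}|u-l_j|+|\nabla(u-l_j)|+\rho|\nabla^2u|\le C\big((r_j/\rho)^{3/4}+\rho^{3/4}\big).
\end{equation}
Moreover $|\nabla_\xi w|/|w|\to0$ at any sequence of such points with $\rho/r_j\to\infty$ and $\rho\to0$.
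\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\e'=\e/10$. By (F1) there are unit vectors $a_j$ and $2$-valued graphs over $a_j^\perp$ with gradient at most $\e'$. We claim that, for some $N(\e)$, we have $|n\times a_j|\le2\e'$ at all $x\in\Si_j^0$ with $Nr_j\le|x|\le2/N$ and $|x\cdot a_j|\le0.9|x|$. If not, there is a sequence of such disks and of bad points $x_j$ with $|x_j|\to0$ and $|x_j|/r_j\to\infty$. Rescale by $1/|x_j|$ and apply (F2). The singular line passes through $0$, and the $2$-valued graphs show that its angle with $\lim a_j$ is at most $\e'$. So $\lim x_j/|x_j|$ is off the line, and the convergence of the normals gives a contradiction.

Let $a$ be a limit point of the original $a_j$. The helicoid has arbitrarily distant points with $|x\cdot a|\le|x|/2$ and normal arbitrarily close to $\pm e_3$. Hence $|a\times e_3|\le2\e'$, and the slope bound follows. A lifted ray of slope at most $\e$ stays in $\{|x_3|\le\rho/2\}$, so by compactness of $\Si_j$ it continues up to $\rho=1/N$.

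(ii) Outside a cylinder the chosen half is a multi-valued graph. Choose the branch of $\f$ so that its height is $O(1)$ at $\f=0$. Given $\e$ and $K$, smooth convergence and (i) give a graph over $\{Nr_j\le\rho\le1/N,\ |\f|\le K\}$, with $N=N(\e,K)$, $|\nabla u|\le\e$ and $w\ne0$. Lemma~\ref{mvg} gives the statements on $w$ and $\nabla^2u$. Let $l_j$ have gradient equal to $\nabla u$ at $\rho=\sqrt{r_j}$, $\f=0$. This tends to zero because $\e$ is arbitrary. Integrating $\nabla^2u$ from that point bounds $\nabla(u-l_j)$. Integrating again from $\rho=N_0r_j$, where $|u-l_j|\le Cr_j$, completes \eqref{decay}.
\end{proof}

Fix a large absolute constant $C_0$. A unit vector $e$ is a {\it pole} of a peak $y$ of scale $r$ if it has the following property. For each $p\in y+e^\perp$ with $C_0r\le d:=|p-y|\le1/C_0$, $\Si$ contains the graph of a function $v$ over the disk of radius $d/4$ about $p$ in that plane, with
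\[
d^{-1}|v|+|\nabla v|\le C_0\big((r/d)^{3/4}+d^{3/4}\big).
\]
By \eqref{decay}, the normal to the graph of $l_j$ is a pole of $y_j$ for large $j$. Thus every peak of sufficiently small scale has a pole.

\begin{lemma}\label{poles}
If $e,e'$ are poles of peaks $y,y'\in\Si$, then $|e\times e'|\le C\eta^{3/8}$, where $\eta=r(y)+r(y')+|y-y'|$. In particular, in Lemma~\ref{helicoid} any poles of $y_j$ converge, up to sign, to the direction of the axis.
\end{lemma}

\begin{proof}
We may assume that $\eta$ is small. Take $p\in y+(e^\perp\cap e'^\perp)$ with $|p-y|=d=\sqrt\eta$, and let $G,G'$ be the graphs at $p$ and at $p+y'-y$. They lie within $C\eta^{3/8}d$ of $p+e^\perp$ and $p+e'^\perp$ respectively. Consider the segment in $p+e^\perp$ of length $d/8$, centered at $p$ and perpendicular to $p-y$. If $|e\times e'|$ exceeds a large multiple of $\eta^{3/8}$, the curve in $G$ above this segment passes from one side of $G'$ to the other. At a common point $G$ and $G'$ are tangent, as $\Si$ is embedded. Their normals there are within $C\eta^{3/8}$ of $\pm e$ and $\pm e'$, a contradiction.
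\end{proof}

The next lemma is a local version of the strict spiraling that Bernstein and Breiner~\cite{bb} proved for complete disks. The logarithm of the Gauss map is used as a coordinate in~\cite{mr,bb}.

\begin{lemma}\label{meridian}
Let $P_j\to\infty$. Let $y_j\in\Si_j$ be peaks of scales $r_j\le P_j^{-3}$ with $n(y_j)=\nu(i\theta_j)$, each having a pole $e$ with $|e\times e_3|\le1/P_j$. For large $j$, the path $\nu(\tau+i\theta_j)$, $|\tau|\le\frac13\log P_j$, lifts under $n$ to a path through $y_j$ in $\Si_j\cap\{\kappa\ne0\}$ of length at most $1/P_j$. For one choice of sign, $\pm\l=(1+o(1))r_j$ at $y_j$ and
\[
|\arg(\pm\l)|\le\pi/2+o(1)\quad\text{uniformly along the lift.}
\]
\end{lemma}

\begin{proof}
It suffices to argue along subsequences. Translate $y_j$ to $0$, rescale by $1/r_j$ and drop the index. By Lemma~\ref{poles} the limit helicoid is vertical. Its normal at $0$ is horizontal, so $0$ is on its axis. By Remark~\ref{sym} we may assume that $\theta_j=0$ and that the limit has $\l\equiv1$, and we need only treat $\tau\ge0$. This half of the limit is the graph $u=\f$. For bounded $\tau$ the lemma follows from smooth convergence.

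Take $u$ from Lemma~\ref{sheets}. Lemma~\ref{poles} gives $|\nabla l|\le C/P$. By \eqref{decay} and interior estimates, for $2N_0\le\rho\le P$ and $|\f|\le3\pi$,
\[
\rho^k|\nabla^ku|\le C\rho^{1/4}\quad(0\le k\le3),\qquad w\ge c\rho^{-1/4}.
\]
The minimal surface equation $\Delta u=\nabla^2u(\nabla u,\nabla u)/(1+|\nabla u|^2)$ now gives
\begin{equation}\label{lap}
|\Delta_\xi u|+|\nabla_\xi\Delta_\xi u|\le C\rho^{-5/4}.
\end{equation}

Consider points $\xi_0=t_0+i\f_0$ with $|\f_0|\le2\pi$, $\rho_0=e^{t_0}\to\infty$ and $\rho_0\le3\sqrt P$. The function
\[
G(t+i\f)=\frac{\sin\f}{4\pi(\cosh t-\cos\f)}
\]
satisfies $\Delta_\xi G=\partial_\f\delta_0$ on $\{|\f|\le\pi\}$ and vanishes for $\f=\pm\pi$. Also $|G|+|\nabla_\xi G|\le Ce^{-|t|}$ for $|t|\ge1$. Apply Green's formula to $u$ and $G(\cdot-\xi_0)$ on $[\log2N_0,\log P]\times[\f_0-\pi,\f_0+\pi]$. The result is
\[
u_\f(\xi_0)=\int_{\log2N_0}^{\log P}\frac{w(t+i(\f_0-\pi))}{4\pi(1+\cosh(t-t_0))}\,dt+O\big(\rho_0^{-1}+\rho_0P^{-3/4}\big).
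\]
The first error comes from \eqref{lap} and the inner edge, and the second from the outer edge. Both are $O(\rho_0^{-1/2})=o(w(\xi_0))$. By Lemma~\ref{sheets}, the ratio $w(t+i(\f_0-\pi))/w(\xi_0)$ is at most $Ce^{|t-t_0|/4}$, and it tends to $1$ for bounded $t-t_0$. Dominated convergence gives $u_\f=(1+o(1))w/2\pi$.

Now let $|\f|\le\pi$, $\rho\le\sqrt P$ and $\rho\to\infty$. Interior estimates and \eqref{lap} give $\nabla_\xi u_\f=o(w)$, and then $u_{tt}=\Delta_\xi u-u_{\f\f}=o(w)$. Hence $\Psi=u_\f+iu_t$ satisfies
\[
\re\Psi>0,\qquad|\nabla_\xi\Psi|=o(|\Psi|).
\]
The upward normal of the graph is $\nu(\zeta)$, where
\[
\zeta=\xi+\log\big(1+\sqrt{1+|\nabla u|^2}\big)-\log\Psi.
\]
Thus $d\zeta=d\xi+o(1)$, and in particular $\kappa\ne0$. Since $\im(\l\,d\zeta)=du=\im(\Psi\,d\xi)$, we get $\l=(1+o(1))\Psi$.

We can therefore fix $N$ so that $\re\Psi>0$ and $|d\zeta-d\xi|\le|d\xi|/100$ on $\{N\le\rho\le\sqrt P,\ |\f|\le\pi\}$ for large $j$. There the equation $\im\zeta=\f-\arg\Psi=0$ defines a curve $\f=\f(t)$ with $|\f|<\pi/2$ and $|\f'|\le1$, along which $d\tau/dt\ge0.9$. This curve continues the lift, and it reaches $\tau\ge0.9\log(\sqrt P/N)\ge\frac13\log P$. In the original scale the lift has length at most $Cr\sqrt P\le1/P$.
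\end{proof}

\section{Colding-Minicozzi curvature estimate sharpened}\label{minimal}

We now treat minimal surfaces. We prove slightly more than \eqref{mainest}, namely that the required total curvature is found close to the center.

\begin{theorem}\label{minthm}
If $\B_s$ is an embedded minimal geodesic disk and $L_0=\log(s|A|(0))\ge C$, then
\[
\int_{\B_{s/L_0}}|A|^2\ge\frac8\pi L_0^2-CL_0.
\]
Consequently, every embedded minimal geodesic disk $\B_s$ with $\int_{\B_s}|A|^2\le\Lambda$ satisfies
\begin{equation}\label{minest}
s|A|(0)\le Ce^{\sqrt{\pi\Lambda/8}}.
\end{equation}
\end{theorem}

We first fix the setting and prove two lemmas. Denote the center by $p$. By (F3), after rescaling $s$ to a large absolute constant, $\B_s(p)$ contains a compact disk $\Si\ni p$ with $\partial\Si\subset\partial B_3(p)$. Choose a peak $y\in\B_{2/\kappa(p)}(p)$ with $\kappa(y)\ge\kappa(p)$, and rotate so that $e_3$ is a pole of $y$.

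Near $y$ the disk is then close to a vertical helicoid, on which $n\cdot e_3$ changes sign across the axis. So there is a peak $y_0\in\B_{2r(y)}(y)$ with horizontal normal and $\frac12\le\kappa(y_0)/\kappa(y)\le3$. Translate, and rotate about $e_3$, so that $y_0=0$ and $n(0)=\nu(0)$. Put
\[
L=\log\kappa(0)\ge L_0-C.
\]
Throughout this section $L$ is large, and $o(1)$ tends to zero as $L\to\infty$, uniformly in all other data. The lemmas of Section~\ref{peaks} give such uniform statements because they hold along arbitrary sequences.

Let $I\subset(-2L^2,2L^2)$ be the largest open interval about $0$ on which $\theta\mapsto\nu(i\theta)$ lifts to a curve $\gamma$ of peaks with $\gamma(0)=0$ and
\[
\ell(\theta):=\log\kappa(\gamma(\theta))>\tfrac12\sqrt L.
\]
Let $\ell_*(\theta)$ be the minimum of $\ell$ between $0$ and $\theta$. Since $|\gamma'|=e^{-\ell}$,
\begin{equation}\label{short}
\dist_\Si(0,\gamma(\theta))\le2L^2e^{-\ell_*(\theta)}=e^{-(1-o(1))\ell_*(\theta)}.
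\end{equation}

\begin{lemma}\label{axis}
After possibly replacing $\Si$ by $-\Si$, the following hold.
\begin{itemize}
\item[i.] On $I$ we have $\ell'=o(1)$. At an endpoint of $I$ other than $\pm2L^2$, $\ell$ tends to $\frac12\sqrt L$.
\item[ii.] There is a Gauss chart $X$ on $\{\theta\in I,\ |\tau|<\ell_*(\theta)/10\}$ with $X(i\theta)=\gamma(\theta)$ and $\dist_\Si(X(\tau+i\theta),\gamma(\theta))\le e^{-0.3\ell_*(\theta)}$. Its pitch satisfies $\arg\l(i\theta)=o(1)$ and $|\arg\l|\le\pi/2+o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\theta\in I$ and $P=e^{0.3\ell_*(\theta)}$. By \eqref{short}, $r(y)+r(\gamma(\theta))+|y-\gamma(\theta)|\le P^{-3}$. By Lemma~\ref{poles}, any pole $e$ of $\gamma(\theta)$ has $|e\times e_3|\le CP^{-9/8}\le1/P$. So at the scale of $\gamma(\theta)$ the disk is $o(1)$-close to a vertical helicoid with axis through $\gamma(\theta)$. On a helicoid $\kappa$ is constant and maximal along the axis. Hence $\ell'=o(1)$, and the lift continues through peaks for a definite further angle. This proves (i).

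Lemma~\ref{meridian} lifts the meridian through each $\gamma(\theta)$. The lifts depend continuously on $\theta$, because $n$ is a local diffeomorphism along them, and so they form a Gauss chart. The sign in Lemma~\ref{meridian} is independent of $\theta$ by continuity, and we make it positive.
\end{proof}

The next lemma is the main step. Far from the axis the Gauss map need not be a coordinate. There we replace $\l$ by an almost holomorphic function whose real part is the separation, which is positive by embeddedness.

\begin{lemma}\label{unwind}
Let $\sqrt L\le m\le L$, and let $0\le\theta_1<\theta_2\le L^2$ lie in $I$. Suppose that $\ell(\theta_1)=m$, that $\ell(\theta_2)=\ell_*(\theta_2)=0.99m$, and that $\ell\le m$ on $[\theta_1,\theta_2]$. Then
\[
\ell(\theta_1)^2-\ell(\theta_2)^2\le\pi(\theta_2-\theta_1)+Cm.
\]
\end{lemma}

\begin{proof}
We may assume that $\theta_2-\theta_1\le m^2$. Write $\ell_k=\ell(\theta_k)$, $\tau_1=m/20$ and $\log\l=a+ib$.

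{\it Step 1: the region near the axis.} By Lemma~\ref{axis}(i), the interval $[\theta_1-m,\theta_2+m]$ lies in $I$, and on it
\[
(0.99-o(1))m\le\ell_*\le\ell\le(1+o(1))m.
\]
For these $\theta$ the chart is defined when $|\tau|\le0.09m$. Apply the gradient estimate to $b$ and the Harnack inequality to $\pi/2+o(1)\pm b$, on disks of radius $0.09m$ centered on $\{\tau=0\}$. This gives
\begin{equation}\label{core}
|(\log\l)'|\le C/m,\qquad|b|\le\pi/2-c
\end{equation}
on $Q=\{|\tau|\le0.08m,\ \theta_1-m/2\le\theta\le\theta_2+m/2\}$. In particular $a(\tau+i\theta)=-\ell(\theta)+O(1)$ on $Q$. Integrating $b_\tau=-a_\theta$ over $[-\tau_1,\tau_1]\times[\theta_1,\theta_2]$ yields
\begin{equation}\label{coreid}
\int_{\theta_1}^{\theta_2}\big(b(\tau_1+i\theta)-b(-\tau_1+i\theta)\big)\,d\theta=-2\tau_1(\ell_1-\ell_2)+O(m).
\end{equation}
We shall prove that
\begin{equation}\label{side}
\frac{\ell_1^2-\ell_2^2}2-\tau_1(\ell_1-\ell_2)\le\frac\pi2(\theta_2-\theta_1)+\int_{\theta_1}^{\theta_2}b(\tau_1+i\theta)\,d\theta+Cm.
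\end{equation}
By Remark~\ref{sym}, the same inequality then holds with $-b(-\tau_1+i\theta)$ as the integrand. Adding the two and using \eqref{coreid} proves the lemma.

{\it Step 2: passing to a multi-valued graph.} On $Q^+=Q\cap\{\tau\ge0.03m\}$, equations \eqref{wei}, \eqref{zint}, \eqref{short} and \eqref{core} give
\[
z=\tfrac12e^\zeta\l\,(1+O(1/m)),\qquad dz=\tfrac12e^\zeta\l\,(d\zeta+O(e^{-2\tau})),\qquad|x_3|+e^{-L}=o(|z|).
\]
So a branch of $\xi=\log z$ satisfies
\begin{equation}\label{xi}
\xi=\zeta+\log\l-\log2+O(1/m),\qquad d\xi=d\zeta+O(1/m).
\end{equation}
As $Q^+$ is convex, $\xi$ is bi-Lipschitz on it with constant $1+O(1/m)$. The line $\tau=\tau_1$ is mapped to a curve $t=h(\f)$, on which
\begin{equation}\label{interface}
h=\tau_1-\ell(\theta)+O(1),\qquad h'=O(1/m),\qquad d\f=(1+O(1/m))\,d\theta.
\end{equation}
Let $\f_1,\f_2$ correspond to $\theta_1,\theta_2$ on this curve. Then $X(Q^+)$ contains the graph of a function $u$ over $\{|t-h(\f)|\le m/100,\ \f_1-m/4\le\f\le\f_2+m/4\}$, with $|\nabla u|=1/\sinh\tau\le e^{-cm}$. Take $\e$ and $K$ from Lemma~\ref{mvg} with $\delta=1/4$. By Lemma~\ref{sheets}(i) at the peak $0$, $u$ extends along rays, with $|\nabla u|\le\e$, up to an absolute value $t=t_*<0$. On the whole domain of $u$ we have $|t|\le m$.

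Let $F$ be a primitive of $\l$ with $\im F=x_3$. By \eqref{wei},
\begin{equation}\label{conj}
d\re F=n_1\,dx_2-n_2\,dx_1=\frac{u_{x_2}\,dx_1-u_{x_1}\,dx_2}{\sqrt{1+|\nabla u|^2}}.
\end{equation}
The last form is closed by the minimal surface equation, so $F$ extends to the domain of $u$. Define
\[
W(\xi)=\frac{F(\xi+2\pi i)-F(\xi)}{2\pi i},\qquad\text{so that}\qquad\re W=\frac w{2\pi}.
\]
On the curve $t=h(\f)$, by \eqref{xi}, increasing $\xi$ by $2\pi i$ increases $\zeta$ by $2\pi i+O(1/m)$. Hence
\begin{equation}\label{match}
W=(1+O(1/m))\,\l\qquad\text{on }t=h(\f).
\end{equation}
By \eqref{core}, $w>0$ there. Since $\Si$ is embedded, $w>0$ everywhere. We may thus write
\[
\log W=\tilde a+i\tilde b,\qquad|\tilde b|<\pi/2,\qquad\cos\tilde b=\frac{w}{2\pi|W|}.
\]

{\it Step 3: $\log W$ is almost holomorphic.} Apply Lemma~\ref{mvg} on the rectangles $[h(\f)-m/200,t_*]\times[\f-K,\f+K]$, and integrate the Hessian bound from $t=h(\f)$. For $\f_1-m/5\le\f\le\f_2+m/5$ and $h(\f)-m/400\le t\le t_*-K$ we obtain
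\begin{equation}\label{flat}
|\nabla u|+\rho|\nabla^2u|\le C(e^{-cm}+e^{3t/4})\le Ce^{-c|t|}.
\end{equation}
Let $D=\{\f_1\le\f\le\f_2,\ h(\f)\le t\le t_0\}$, where $t_0$ is a very negative absolute constant. Until $t_0$ is fixed, no constant depends on it.

For $\xi\in D$, \eqref{flat} holds on the disk of radius $|t|/1000$ about $\xi$ and on its translate by $2\pi i$. On this disk, \eqref{weq} in the variable $\xi$ is a divergence form equation whose matrix is within $Ce^{-c|t|}$ of the identity in $C^1$. After rescaling to the unit disk, the coefficients are uniformly elliptic and bounded in $C^1$. The Harnack inequality and the interior gradient estimate give $|\nabla_\xi w|\le Cw/|t|$.

By \eqref{conj}, $2\pi\nabla\im W$ is the vector $M\nabla w$ rotated by $\pi/2$. It follows that on $D$
\begin{equation}\label{cr}
|\nabla_\xi\log W|+|\nabla_\xi\log\cos\tilde b|\le C/|t|,\qquad|\tilde a_\f+\tilde b_t|\le Ce^{-c|t|}\cos\tilde b.
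\end{equation}
Put $\beta(\f)=\tilde b(t_0+i\f)$. The first estimate gives $\cos\tilde b(t+i\f)\le|t|^C\cos\beta(\f)$. Fix $t_0$ so that $C\int_{-\infty}^{t_0}e^{-c|t|}|t|^C\,dt\le1$. Then
\begin{equation}\label{error}
\iint_D(\tilde a_\f+\tilde b_t)\,dt\,d\f\le\int_{\f_1}^{\f_2}\cos\beta\,d\f.
\end{equation}

{\it Step 4: integration.} By \eqref{interface}, \eqref{match} and $\theta_2-\theta_1\le m^2$,
\begin{equation}\label{bt}
\iint_D\tilde b_t=\int_{\f_1}^{\f_2}\beta\,d\f-\int_{\theta_1}^{\theta_2}b(\tau_1+i\theta)\,d\theta+O(m).
\end{equation}
For the other term,
\[
\iint_D\tilde a_\f=\Big[\int_{h(\f)}^{t_0}\tilde a\,dt\Big]_{\f_1}^{\f_2}+\int_{\f_1}^{\f_2}\tilde a(h(\f)+i\f)\,h'(\f)\,d\f.
\]
By \eqref{match} and \eqref{cr}, $|\tilde a(t+i\f_k)+\ell_k|\le C+C\log(h(\f_k)/t)$. The integral of this bound over $[h(\f_k),t_0]$ is $O(m)$. So the bracketed integral at $\f_k$ equals $-\ell_k(\ell_k-\tau_1)+O(m)$. In the last integral $\tilde a=h-\tau_1+O(1)$ and $\int|h'|\le Cm$, so it equals $(\ell_2^2-\ell_1^2)/2+O(m)$. Altogether
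\begin{equation}\label{aphi}
\iint_D\tilde a_\f=\frac{\ell_1^2-\ell_2^2}2-\tau_1(\ell_1-\ell_2)+O(m).
\end{equation}
Insert \eqref{bt} and \eqref{aphi} in \eqref{error}. Since $\cos\beta-\beta\le\pi/2$ for $|\beta|\le\pi/2$, and $\f_2-\f_1=\theta_2-\theta_1+O(1)$ by \eqref{xi}, we obtain \eqref{side}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{minthm}]
Let $m_k=(0.99)^kL$, and let $J$ be the last index with $m_J\ge\sqrt L$. Let $\theta_+$ be the first $\theta\in I\cap[0,L^2]$ with $\ell(\theta)=m_J$, or $\theta_+=L^2$ if there is none. By Lemma~\ref{axis}, $[0,\theta_+]\subset I$.

In the first case, for each $k<J$ let $\theta_2$ be the first positive angle at which $\ell=m_{k+1}$, and let $\theta_1$ be the last earlier angle at which $\ell=m_k$. These intervals have disjoint interiors and satisfy the hypotheses of Lemma~\ref{unwind}. Summing,
\[
L^2-m_J^2\le\pi\theta_++C\sum_km_k\le\pi\theta_++CL.
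\]
As $m_J^2\le2L$, in both cases $\theta_+\ge L^2/\pi-CL$. By Remark~\ref{sym} there is likewise $\theta_-\le-L^2/\pi+CL$, and $\ell\ge\sqrt L$ on $[\theta_-,\theta_+]$.

The chart $X$ is injective on $\{|\tau|<\sqrt L/10,\ \theta_-\le\theta\le\theta_+\}$. Indeed, if $X(\zeta)=X(\zeta')$, the normals agree, so $\tau=\tau'$ and $\theta-\theta'\in2\pi\mathbb Z$. Uniqueness of lifts along the meridian gives $\gamma(\theta)=\gamma(\theta')$. But $(x_3\circ\gamma)'=\re\l>0$, so $\theta=\theta'$.

By \eqref{metric}, the image of this rectangle has total curvature
\[
4(\theta_+-\theta_-)\tanh(\sqrt L/10)\ge\frac8\pi L^2-CL\ge\frac8\pi L_0^2-CL_0.
\]
By \eqref{short} and Lemma~\ref{axis}, it lies within intrinsic distance $Ce^{-c\sqrt{L_0}}<s/L_0$ of $p$. This proves the first assertion. It implies $L_0\le\sqrt{\pi\Lambda/8}+C$, which is \eqref{minest}.
\end{proof}

\section{Bourni-Tinaglia curvature estimate sharpened}\label{general}

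We obtain \eqref{mainest} by letting $H$ tend to zero. The difficulty is that the limit need not be embedded. For example, displace a geodesic disk in the universal cover of the catenoid in the normal direction by $\e$ times the angle of rotation. For small $\e$ the result is embedded, but its limit may cover the catenoid many times.

We therefore call a minimal immersion $X$ {\it weakly embedded} if any two points with the same image have neighborhoods that $X$ maps diffeomorphically onto the same surface.

\begin{lemma}\label{weak}
Estimate \eqref{minest} holds, with a larger $C$, for weakly embedded minimal geodesic disks.
\end{lemma}

\begin{proof}
Let $o$ be the center. We may assume that $s\kappa(o)\ge8$. Move the center by less than $2/\kappa(o)$, as in the construction of peaks, then halve the radius and rescale. We may thus assume that $s=1$, $\kappa(o)\ge4$ and $\kappa\le2\kappa(o)$ on $\B_{1/\kappa(o)}(o)$. Let $d$ be as in Lemma~\ref{cover}, and let $\Lambda'$ be the total curvature of the embedded disk $\B_{d/4}(o)$. By \eqref{minest},
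\[
|A|(o)\le Cd^{-1}e^{\sqrt{\pi\Lambda'/8}}.
\]
This suffices if $d>1/100$. Otherwise Lemma~\ref{cover} gives $\Lambda'\le10d\Lambda\le\Lambda/10$. The ball $\B_{c/\kappa(o)}(o)$ is a graph on which $|\nabla A|\le C\kappa(o)^2$. Hence $d\ge c/\kappa(o)$ and $\Lambda'\ge c$, so that $d^{-1}\le C\Lambda$. Therefore $|A|(o)\le C\Lambda e^{\sqrt{\pi\Lambda/80}}\le Ce^{\sqrt{\pi\Lambda/8}}$.
\end{proof}

Integrating the Gauss-Bonnet formula twice gives, for any geodesic disk, the standard identity (see~\cite[Section 4]{bt1})
\begin{equation}\label{gb}
\area\B_s=\pi s^2-\frac12\int_{\B_s}K_\Si\,(s-\dist_\Si(0,\cdot))^2.
\end{equation}

\begin{proof}[Proof of estimate \eqref{mainest}]
Fix $\Lambda$ and the norm, and let $s=1$. Let $\Si_j$ satisfy the hypotheses with $\|H\|^*_{\B_1}\to0$. It suffices to show that $\limsup|A_{\Si_j}|(0)\le Ce^{\sqrt{\pi\Lambda/8}}$. Since $-K_\Si\le|A|^2/2$, \eqref{gb} gives $\area\B_1\le\pi+\Lambda/4$. Hence $\int_{\B_1}H^2\to0$ for each of the three norms.

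We claim that $|A|$ is uniformly bounded on $\B_{1/2}$. If not, pass to a subsequence and let $x_j$ maximize $(\frac34-\dist_{\Si_j}(0,\cdot))|A|$. Rescale so that $|A|(x_j)=1$. For fixed $R$ and large $j$, the ball $\B_{2R}(x_j)$ lies in the original disk, $|A|\le2$ on it, and $\|H\|^*_{\B_{2R}(x_j)}\to0$. As in the proof of Lemma~\ref{compact}, $H\to0$ uniformly on $\B_R(x_j)$. Because $K_\Si\le H^2/4$, for large $j$ there are no points conjugate to $x_j$ within distance $R$.

If $\inj(x_j)<R$, Klingenberg's lemma gives a simple geodesic loop at $x_j$. It bounds a disk $\Delta$ in the original geodesic disk. By Gauss-Bonnet, $\pi\le\int_\Delta K_\Si\le\frac14\int_\Delta H^2$, which is false for large $j$. So $\B_R(x_j)$ is a geodesic disk. Lemmas~\ref{compact} and~\ref{weak} give $R\le Ce^{\sqrt{\pi\Lambda/8}}$. As $R$ is arbitrary, this contradiction proves the claim.

Applying Lemmas~\ref{compact} and~\ref{weak} to the disks $\B_{1/2}\subset\Si_j$ completes the proof.
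\end{proof}

In cases (i) and (ii), scaling removes the smallness assumption without affecting the leading term.

\begin{corollary}
Let $\mu=1$ for the norm \emph{(i)} and $\mu=p/(p-2)$ for the norm \emph{(ii)}. Every embedded geodesic disk $\B_s$ with $\int_{\B_s}|A|^2\le\Lambda$ satisfies
\[
s|A|(0)\le Ce^{\sqrt{\pi\Lambda/8}}+C'\big(\|H\|^*_{\B_s}\big)^\mu,
\]
where $C$ is absolute and $C'$ depends only on $\Lambda$ and on $\alpha$ or $p$.
\end{corollary}

\begin{proof}
For $\sigma\le1$ we have $\|H\|^*_{\B_{\sigma s}}\le\sigma^{1/\mu}\|H\|^*_{\B_s}$. Apply \eqref{mainest} to $\B_{\sigma s}$ with $\sigma=\min\{1,(\e/\|H\|^*_{\B_s})^\mu\}$.
\end{proof}

\section{Optimality and Area}\label{optimal}

In this section we finish the proof of Theorem~\ref{main} by constructing disks that unwind at the rate allowed by Lemma~\ref{unwind}. As in~\cite{cmex}, we prescribe Weierstrass data and prove embeddedness one horizontal slice at a time. Our slices are spirals, and we control them through their distance to the axis.

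\begin{proof}[Proof of the second part of Theorem~\ref{main}]
Let $\ell_0$ be a large absolute constant and let $L\ge2\ell_0$. For $|\tau|\le L$ put
\[
f(\zeta)=L^2-4L\log\cos\frac{\pi\zeta}{4L}.
\]
On this strip the cosine has positive real part and modulus at most $\cosh(\pi\theta/4L)$, and the tangent has modulus at most $1$. Hence $\re f(\zeta)\ge f(i\theta)$ and $|f'|\le\pi$. Define $T>0$ by $f(iT)=\ell_0^2$, and set
\[
\ell(\theta)=\sqrt{f(i\theta)},\qquad\Omega=\{|\theta|<T,\ |\tau|<\ell(\theta)\},\qquad\l=e^{-\sqrt f}.
\]
On $\overline\Omega$ we have
\begin{equation}\label{ex}
|(\log\l)'|\le\frac\pi{2\ell(\theta)},\qquad|\log\l(\zeta)+\ell(\theta)|\le\frac{\pi|\tau|}{2\ell(\theta)}.
\end{equation}
In particular $\re\l>0$ on $\Omega$, $|\ell'|\le1$ and $T\ge1$. Let $X$ be given by \eqref{wei} with $X(0)=0$. Since $\l(i\theta)$ is real, $z(i\theta)=0$, $z(-\bar\zeta)=-z(\zeta)$ and $x_3(-\bar\zeta)=x_3(\zeta)$. By \eqref{zint},
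\begin{equation}\label{radial}
\re(e^{-i\theta}z)=\int_0^\tau\cosh\sigma\,\re\l(\sigma+i\theta)\,d\sigma.
\end{equation}

We first show that $|X|>s$ on $\partial\Omega$, for some absolute $s>0$. Where $|\tau|=\ell(\theta)$, \eqref{zint} and \eqref{ex} give
\[
|z|=\tfrac12e^{\ell}|\l|\,(1+O(1/\ell))\ge\tfrac14e^{-\pi/2},
\]
once $\ell_0$ is fixed large enough. Next, $|x_3(\pm iT)|=\int_0^Te^{-\ell}\ge e^{-\ell_0-1}$, and $|\partial_\tau x_3|\le Ce^{-\ell_0}$ where $\theta=\pm T$. So on these two edges $|x_3|\ge c$ for $|\tau|$ below a small absolute constant. For larger $|\tau|$, \eqref{radial} gives $|z|\ge c$.

Thus $U=\{\zeta\in\Omega:|X|<s\}$ is relatively compact in $\Omega$, and $X:U\to B_s$ is proper. We claim that it is injective. Since $\partial_\theta x_3=\re\l>0$, the level curves of $x_3$ are graphs over $\tau$. Parametrize one by $v$, where $dv=\l\,d\zeta$ is real. Then $d\tau/dv=\re(1/\l)>0$ and $dz/dv=e^{i\theta}\cosh\tau$. By \eqref{radial},
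\[
\frac d{dv}|z|^2=2\cosh\tau\,\re(e^{-i\theta}z)
\]
has the sign of $\tau$. If we follow a level curve from a point of $U$ toward $\tau=0$, then $|X|$ decreases. So the curve stays in $U$ and reaches the imaginary axis, on which $x_3$ is strictly increasing. Each level set in $U$ is therefore a single curve, symmetric under $\zeta\mapsto-\bar\zeta$, on which $|z|$ increases strictly with $|\tau|$. Two distinct points on it with the same $|z|$ have opposite nonzero values of $z$. This proves the claim.

The same argument shows that $U$ is connected, and by the maximum principle it is simply connected. So $\Si=X(U)$ is a minimal disk properly embedded in $B_s$, and $\inj_\Si(0)\ge s$. From $\log\cosh x\ge x-\log2$ we get $T\le L^2/\pi+L$. By \eqref{metric},
\[
|A|^2(0)=2e^{2L},\qquad\int_\Si|A|^2\le8T\le\frac8\pi\Big(L+\frac\pi2\Big)^2.
\]
For large $\Lambda$ take $L=\sqrt{\pi\Lambda/8}-\pi/2$. For the remaining $\Lambda\ge1$, a fixed small geodesic disk in a helicoid will do.
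\end{proof}

Because Theorem~\ref{minthm} locates the total curvature near the center, it also gives the optimal estimate in terms of area.

\begin{corollary}\label{areacor}
If $\B_s$ is an embedded minimal geodesic disk with $\area\B_s\le\Theta s^2$, then
\[
|A|^2(0)\le Ce^{\sqrt{2\pi\Theta}}s^{-2}.
\]
For $\Theta\ge4$ this is optimal up to the value of $C$. In particular the estimate holds in the setting of~\cite{ss}, that is, for embedded minimal disks $0\in\Si\subset B_s$ with $\partial\Si\subset\partial B_s$ and $\area\Si\le\Theta s^2$.
\end{corollary}

\begin{proof}
If $L_0=\log(s|A|(0))$ is large, \eqref{gb} and Theorem~\ref{minthm} give
\[
\Theta\ge\frac14\Big(1-\frac1{L_0}\Big)^2\Big(\frac8\pi L_0^2-CL_0\Big)\ge\frac2\pi L_0^2-CL_0.
\]
Hence $2L_0\le\sqrt{2\pi\Theta}+C$. By \eqref{gb}, the examples with $\Lambda=4(\Theta-\pi)$ have $\area\B_s\le\Theta s^2$, and $\sqrt{\pi\Lambda/2}\ge\sqrt{2\pi\Theta}-C$.
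\end{proof}

\section{Appendix}

We collect here the facts on multi-valued graphs and on limits of embedded disks that were used above. The first estimate below is the sublinear growth of the separation, due to Colding and Minicozzi~\cite[Proposition II.2.12]{cm1}. The second is a variant of their Hessian decay~\cite[Corollary 2.3]{cmmv}.

\begin{lemma}\label{mvg}
For each $\delta\in(0,1/4]$ there are $\e>0$ and $K\ge12\pi$ with the following property. Let $u$ define a multi-valued minimal graph over $\{t_1\le t\le t_2,\ |\f|\le K\}$, with $|\nabla u|\le\e$ and $w\ne0$. Then, for $t_1+K\le t\le t_2-K$ and $|\f|\le4\pi$,
\[
|\nabla_\xi w|\le\delta|w|,\qquad\rho|\nabla^2u|\le\omega(t):=e^{-3(t-t_1)/4}+e^{-3(t_2-t)/4}.
\]
\end{lemma}

\begin{proof}
Consider a sequence of graphs with $\e\to0$ and points $\xi_j$ whose distance to the boundary tends to infinity. By \eqref{weq} and the Harnack inequality, $w(\xi_j+\cdot)/w(\xi_j)$ subconverges in $C^1_{loc}$ to a positive harmonic function on the plane, which is constant. So there is $K_1$ such that, for small $\e$ and large $K$, the first estimate holds on $[t_1+K_1,t_2-K_1]\times[-10\pi,10\pi]$.

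At $t=t_1+K_1$ we have $|w|\le2\pi\e\rho$. Integrating the first estimate and using interior estimates, we get
\begin{equation}\label{wsmall}
\rho^{-1}|w|+\rho|\nabla^2w|\le C(K_1)\,\e\,\omega(t)
\end{equation}
for $t\in S:=[t_1+K_1+1,t_2-K_1-1]$ and $|\f|\le9\pi$.

Suppose that, along a sequence with $\e\to0$, the maximum $\mu_j$ of $\rho|\nabla^2u|/\omega$ on $S\times[-4\pi,4\pi]$ is at least $1$. Let it be attained at a point of radius $\rho_j$, where $\omega=\omega_j$. Since $\rho|\nabla^2u|\le C\e$, we have $\omega_j\to0$. So the distance from $\log\rho_j$ to the ends of $S$ tends to infinity. By \eqref{wsmall}, $\rho|\nabla^2u|\le2\mu_j\omega$ on $S\times[-5\pi,5\pi]$.

Subtract from $u$ its affine approximation at the maximum point, replace $z$ by $\rho_jz$, and divide by $\mu_j\rho_j\omega_j$. By Schauder estimates, a subsequence converges in $C^2_{loc}$ to a harmonic function $v$ with $\nabla^2v\not\equiv0$. By \eqref{wsmall}, $v$ is single-valued on $\mathbb C\setminus\{0\}$. The holomorphic function $v_{zz}$ is bounded by $C(|z|^{-1/4}+|z|^{-7/4})$, so it is a multiple of $1/z$. It has the single-valued primitive $v_z$, so it vanishes. This is a contradiction.
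\end{proof}

The next lemma is a standard compactness statement, cf.~\cite[Section 2]{ti}.

\begin{lemma}\label{compact}
Let $\B_{s_j}\subset\Si_j$ be embedded geodesic disks with $s_j\to s\in(0,\infty]$. Suppose that, for each $R<s$, $|A|$ is uniformly bounded on $\B_R$ and $\|H\|^*_{\B_R}\to0$. Then a subsequence converges in $C^2_{loc}$, as pointed immersions, to a weakly embedded minimal geodesic disk of radius $s$.
\end{lemma}

\begin{proof}
Intrinsic balls of a definite size are graphs with bounded $C^2$ norm. On them $H\to0$ in some H\"older norm. In case (ii) this is Morrey's inequality. In case (iii), first apply Sobolev's inequality to $H$ and $|\nabla H|$ to get convergence in $W^{1,4}$. Schauder estimates and the usual patching of local graphs give a limit minimal immersion of a ball $\B_s(o)$ whose smaller closed concentric balls are compact.

The limit has nonpositive curvature, so $\exp_o$ is a local diffeomorphism. It is a locally uniform limit of injective maps, and is therefore injective by a degree argument. Finally, let two distinct points have the same image. Small neighborhoods of them are $C^2$ limits of disjoint graphs. They are thus tangent, and one lies on one side of the other. By the maximum principle they coincide.
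\end{proof}

\begin{lemma}\label{cover}
Let $X:\B_s(o)\to\R^3$ be a weakly embedded minimal geodesic disk, with $s<\infty$. Let $d$ be the distance from $o$ to the nearest other point of $Y=X^{-1}(X(o))$, or $d=s$ if there is none. Then $X$ is injective on $\B_{d/4}(o)$. If $d\le s/100$, then at least $s/(10d)$ points of $Y$ are centers of pairwise disjoint isometric copies of $\B_{d/4}(o)$.
\end{lemma}

\begin{proof}
As the curvature is nonpositive, $\B_s(o)$ is convex, geodesics in it are unique, and squared distance functions are strictly convex. Let $p,q\in\B_{s/4}(o)$ have the same image, and set
\[
T_{pq}=\exp_q\circ\,dX_q^{-1}\circ dX_p\circ\exp_p^{-1}:\B_{s/2}(p)\to\B_{s/2}(q).
\]
We have $X\circ T_{pq}=X$ near $p$, and hence everywhere by analyticity. So $T_{pq}$ is an isometry. If it has a fixed point, it is the identity near that point because $X$ is locally injective, and then $p=q$.

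If $p\ne q$ both lay in $\B_{d/4}(o)$, then $T_{pq}(o)$ would be a point of $Y\setminus\{o\}$ within distance $d/2$ of $o$. This proves the first assertion.

Now let $d\le s/100$. Choose $o_1\in Y$ at distance $d$ from $o$, and put $T=T_{oo_1}$. The points $o_k=T^k(o)$, $0\le k\le s/(10d)$, belong to $Y$ and lie within $s/10$ of $o$. If two of them coincided, they would form a finite orbit of $T$. The sum of the squared distances to this orbit has a unique minimum point, within $s/5$ of $o$, and $T$ would fix it. So the $o_k$ are distinct. The maps $T_{o_ko}$ show that they are at least $d$ apart and that each $\B_{d/4}(o_k)$ is isometric to $\B_{d/4}(o)$.
\end{proof}

\end{document}
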